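# A SHORT PROOF OF THE SIMULATION ERROR BOUND FOR THE GOBET–LEMOR–WARIN SCHEME

Claude

*Autonomous unpublished manuscript*

Gobet, Lemor and Warin solve backward stochastic differential equations by iterated least squares on a single set of simulated paths. We give a short, self-contained proof of their main theorem, the nonasymptotic bound on the simulation error. The proof combines one elementary inequality with the orthogonality of regression residuals. It also gives a stronger bound, which holds for any number of Picard iterations and has no Picard remainder.

*AMS subject classifications.* 60H10, 65C30.

*Key words and phrases.* Backward stochastic differential equations, least squares Monte Carlo, Picard iterations.

**1. Introduction.** This note concerns the error analysis of a Monte Carlo scheme for the forward–backward system

$$S_t=S_0+\int_0^t b(s,S_s)\,ds+\int_0^t\sigma(s,S_s)\,dW_s,\tag{1}$$

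$$Y_t=\Phi(\mathbf S)+\int_t^T f(s,S_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s.\tag{2}$$

The Brownian motion $W$ has dimension $q$ and augmented filtration $(\mathcal F_t)$. The process $\mathbf S=(S_t)_{t\le T}$ takes values in $\mathbb R^d$, and $Y$ is scalar. The general theory of such backward equations (BSDEs) starts with Pardoux and Peng [12]; see [6] for their use in finance.

*Regression methods for BSDEs.* After the time discretization of Zhang [14] and Bouchard and Touzi [4], a sequence of conditional expectations remains to be computed. Gobet, Lemor and Warin [7] replace them by least squares regressions, in the spirit of Longstaff and Schwartz [11]. They perform $I$ Picard iterations at each date and use the same $M$ paths at all dates. Their main result, Theorem 3 of [7], compares this algorithm with the one in which the regressions are exact.

Their proof passes through the limits of the Picard iterations for both algorithms. It requires contraction estimates, a priori bounds for both sets of coefficients, a four-term decomposition of the difference of the limits, and a return from the limits to the iterates. This return produces a remainder of order $h^{I-2}$, where $h$ is the time step, and leads to the condition $I\ge3$.

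Aboura [1] follows the same plan for doubly stochastic equations and also needs an additional iteration at the Monte Carlo stage. Other analyses treat different algorithms: an explicit scheme studied with covering numbers [10], a forward scheme [2], and multistep schemes [3, 8]. They do not give the theorem of [7], and we know of no shorter proof of it than the original one.

*The present approach.* We compare the $i$th empirical iterate directly with the $i$th exact iterate. At a given date, all these differences lie close to one vector, the regression of the error inherited from the next date. Lemma 2 turns this observation into a Gronwall inequality. The same lemma gives the a priori bounds behind the truncations, so no estimate from [7] is assumed. Sampling noise enters through a single centered empirical mean.

Several ingredients are borrowed. The scheme, the scaling of the coefficients and the event (3) come from [7]. Absorbing the $Z$-error by Young's inequality is the usual device for BSDEs [4, 7, 14]. Expressing a least squares error through the exact residual is classical [13], and is used on the event that the Gram matrix is near the identity in [5, 9]. Our contribution is the direct comparison of the iterates through Lemma 2.

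*Organization of the paper.* Section 2 describes the scheme. Sections 3 and 4 contain the complete proof of the main theorem. Section 5 is a complement, in which the same lemma gives the projection error bound of [7].

## 2. Assumptions, notation and the numerical scheme.

2.1. *Standing assumptions.* We keep the hypotheses of [7].

(H1) The coefficients $b$ and $\sigma$ are Lipschitz in $(t,x)$.

(H2) $|f(t,x,y,z)-f(t',x',y',z')|\le C_f(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|)$.

(H3) The functional $\Phi$ is Lipschitz for the uniform norm on continuous paths.

Let $h=T/N$, $t_k=kh$ and $\Delta W_k=W_{t_{k+1}}-W_{t_k}$, and let $S^N$ be the Euler scheme of (1). The terminal value is replaced by a square integrable variable $\Phi^N=\Phi^N(P^N_{t_N})$, where $(P^N_{t_k})_k$ is an adapted Markov chain whose first components are $S^N_{t_k}$. We put $L=1+3C_f$ and assume throughout that

$$32L^2h\le1.$$

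Constants denoted by $C$ depend only on $T,b,\sigma,f$. In particular, they do not depend on $h$, $I$, $M$ or the bases.

2.2. *Notation.* We write $|\cdot|$ for the Euclidean norm and $\|X\|_2=(\mathbb E|X|^2)^{1/2}$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm and $^*$ the transpose.

FUNCTION BASES. For $0\le l\le q$ and $0\le k<N$, let $p_{l,k}=p_{l,k}(P^N_{t_k})$ be a finite nonempty basis, written as a column vector. As in Theorem 3 of [7], it is orthonormal: $\mathbb E(p_{l,k}p_{l,k}^*)=\mathrm{Id}$. Set

$$v_k^*=\Big(p_{0,k}^*,\ p_{1,k}^*\frac{\Delta W_{1,k}}{\sqrt h},\ \dots,\ p_{q,k}^*\frac{\Delta W_{q,k}}{\sqrt h}\Big).$$

Since $\Delta W_k$ is independent of $\mathcal F_{t_k}$, we have $\mathbb E(v_kv_k^*)=\mathrm{Id}$. Coefficient vectors are split accordingly as $\theta=(\theta_0,\theta_Z)$, with $\theta_Z=(\theta_1,\dots,\theta_q)$. We define

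$$f_k(\theta)=f\big(t_k,S^N_{t_k},\theta_0\cdot p_{0,k},(h^{-1/2}\theta_l\cdot p_{l,k})_{1\le l\le q}\big),\qquad D\theta=(\sqrt h\,\theta_0,\theta_Z).$$

The bound in [7] also contains the symbol $p_{0,N}$, although no regression is made at time $T$. We take for it any orthonormal family whose span contains $\Phi^N$, for instance $\Phi^N/\|\Phi^N\|_2$.

SIMULATIONS. We draw $M$ independent copies of the path $(P^N,\Delta W)$. They are independent of the original path, on which errors are measured. For a function $X$ of the path, $\mathbb E^MX$ is its average over the $M$ copies. Coefficients computed from the simulations are held fixed in this average. Put

$$V_k^M=\mathbb E^M(v_kv_k^*),\qquad P^M_{l,k}=\mathbb E^M(p_{l,k}p_{l,k}^*),$$

$$\mathbf A_k^M=\bigcap_{j=k}^{N-1}\Big\{\|V_j^M-\mathrm{Id}\|\le h,\ \|P^M_{0,j}-\mathrm{Id}\|\le h,\ \max_{1\le l\le q}\|P^M_{l,j}-\mathrm{Id}\|\le1\Big\}.\tag{3}$$

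The exact and empirical regression coefficients of $X$ on $v_k$ are

$$\Pi_kX=\mathbb E(v_kX),\qquad \Pi_k^MX=(V_k^M)^{-1}\mathbb E^M(v_kX).$$

The second expression is only used on $\mathbf A_k^M$, where $V_k^M$ is invertible.

TRUNCATIONS. Let $\xi$ be a 1-Lipschitz function with $|\xi|\le2$ and $\xi(y)=y$ for $|y|\le3/2$. For a constant $C_0$ specified in Section 4, put

$$\rho_{l,k}=\max(1,C_0|p_{l,k}|),\qquad \rho_k=(\rho_{0,k},\dots,\rho_{q,k}),\qquad \hat\rho_{l,k}(y)=\rho_{l,k}\,\xi(y/\rho_{l,k}).$$

2.3. *The numerical scheme.* Fix $I\ge1$. Both algorithms run backward from $Y_N^I=Y_N^{I,M}=\Phi^N$, and at each date they start from $\theta_k^0=\theta_k^{0,M}=0$.

*Exact regressions.* For $1\le i\le I$,

$$\theta_k^i=\Pi_k\big(Y^I_{k+1}+hf_k(\theta_k^{i-1})\big).\tag{4}$$

Then $Y_k^I=\theta^I_{0,k}\cdot p_{0,k}$ and $\sqrt h\,Z^I_{l,k}=\theta^I_{l,k}\cdot p_{l,k}$.

*Empirical regressions.* For $1\le i\le I$, the vector $\theta_k^{i,M}$ is a measurably chosen minimizer of

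$$\theta\mapsto\mathbb E^M\big(Y^{I,M}_{k+1}+hf_k(\theta_k^{i-1,M})-\theta\cdot v_k\big)^2.$$

Then $Y_k^{I,M}=\hat\rho_{0,k}(\theta^{I,M}_{0,k}\cdot p_{0,k})$ and $\sqrt h\,Z^{I,M}_{l,k}=\hat\rho_{l,k}(\theta^{I,M}_{l,k}\cdot p_{l,k})$. On $\mathbf A_k^M$ the minimizer is unique:

$$\theta_k^{i,M}=\Pi_k^M\big(Y^{I,M}_{k+1}+hf_k(\theta_k^{i-1,M})\big).\tag{5}$$

These are the algorithms (9) and (4) of [7], written for $\theta=(\alpha_0,\sqrt h\alpha_1,\dots,\sqrt h\alpha_q)$. There, $Y_k^I$ and $Y_k^{I,M}$ are called $Y_{t_k}^{N,I,I}$ and $Y_{t_k}^{N,I,I,M}$, and similarly for $Z$.

**3. Approximation results: stability.** We begin with two standard properties of least squares.

LEMMA 1. (a) *We have $|\Pi_kX|\le\|X\|_2$. On $\mathbf A_k^M$, we have $|\Pi_k^MX|^2\le(1-h)^{-1}\mathbb E^M(X^2)$.*

(b) *For all $\theta,\theta'$,*

$$h\,\big|\Pi_k\big(f_k(\theta)-f_k(\theta')\big)\big|\le L\sqrt h\,|D(\theta-\theta')|.$$

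*On $\mathbf A_k^M$, this also holds with $\Pi_k^M$ in place of $\Pi_k$.*

PROOF. The variables $(\Pi_kX)\cdot v_k$ and $(\Pi_k^MX)\cdot v_k$ are orthogonal projections of $X$, under $\mathbb E$ and $\mathbb E^M$ respectively. The Gram matrices are $\mathrm{Id}$ and $V_k^M\ge(1-h)\mathrm{Id}$, which gives (a).

For (b), put $\eta=\theta-\theta'$. By (H2),

$$h^2|f_k(\theta)-f_k(\theta')|^2\le2C_f^2h\Big(h|\eta_0\cdot p_{0,k}|^2+\sum_{l=1}^q|\eta_l\cdot p_{l,k}|^2\Big).$$

In both cases the Gram matrices of the $p_{l,k}$ have norm at most 2. Hence the mean of the right side is at most $4C_f^2h|D\eta|^2$. Apply (a) and $4/(1-h)\le9$. □

By (b), the driver can move the coefficients by an amount of order $\sqrt h\,|\theta_Z|$, which is too large for Gronwall's lemma. However, only the block $\theta_0$ is passed to the preceding date, so part of $|\theta_Z|^2$ can be spent to absorb this perturbation. This is the role of the norm

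$$\|x\|_*^2=\|x_0\|_2^2+\tfrac12\|x_Z\|_2^2,$$

defined for random or deterministic coefficient vectors $x=(x_0,x_Z)$.

LEMMA 2. *Let $u,x^1,\dots,x^I$ be square integrable coefficient vectors, and let $r\ge0$. If*

$$\max_i\|x^i-u\|_2\le L\sqrt h\,\max_i\|Dx^i\|_2+r,\tag{6}$$

*then*

$$\max_i\|x^i\|_*^2\le(1+33L^2h)\|u\|_2^2+\frac{r^2}h.\tag{7}$$

PROOF. Let $\delta$ be the left side of (6). Since $\|Dx^i\|_2\le\|Du\|_2+\delta$ and $L\sqrt h\le\frac12$, we get $\delta\le2L\sqrt h\,\|Du\|_2+2r$. Put $\kappa=32L^2h\le1$. From $\|x^i\|_*\le\|u\|_*+\delta$ and Young's inequality,

$$\|x^i\|_*^2\le(1+\kappa)\|u\|_*^2+\frac2\kappa\,\delta^2\le(1+\kappa)\|u\|_*^2+\frac12\|Du\|_2^2+\frac{r^2}{2L^2h}.$$

As $\|Du\|_2^2=h\|u_0\|_2^2+\|u_Z\|_2^2$, the terms in $u$ add up to at most $(1+\kappa+h/2)\|u\|_2^2$. Since $L\ge1$, (7) follows. □

We use Gronwall's lemma in the following form. If finite nonnegative numbers satisfy $a_j+c_j\le e^{\gamma h}a_{j+1}+g_j$ for $k\le j<N$, with $\gamma\ge0$, then

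$$a_k+\sum_{j=k}^{N-1}c_j\le e^{\gamma(T-t_k)}\Big(a_N+\sum_{j=k}^{N-1}g_j\Big).\tag{8}$$

To see this, multiply the $j$th inequality by $e^{\gamma h(j-k)}$ and sum.

**4. Approximation results: simulation error.** The truncation level is dictated by an a priori bound on the exact coefficients. Set

$$K^2=2e^{33L^2T}\Big(\mathbb E|\Phi^N|^2+h\sum_{j=0}^{N-1}\mathbb E|f_j(0)|^2\Big).$$

By (H2) and the usual second moment bound for the Euler scheme, $K^2\le C(1+|S_0|^2+\mathbb E|\Phi^N|^2)$.

PROPOSITION 1. *For $0\le i\le I$ and $0\le k<N$, we have $|\theta_k^i|\le K$. Moreover, $\sum_{k<N}|\theta^I_{Z,k}|^2\le K^2$.*

As in [7], the constant $C_0$ is taken large enough; any $C_0\ge K$ will do. The quantity to be estimated is

$$\mathcal E_k=\mathbb E|Y_k^I-Y_k^{I,M}|^2+h\sum_{j=k}^{N-1}\mathbb E|Z_j^I-Z_j^{I,M}|^2.$$

We introduce the residuals of the exact regressions,

$$R_j^i=Y^I_{j+1}+hf_j(\theta_j^{i-1})-\theta_j^i\cdot v_j,\qquad s_j^2=\max_{1\le i\le I}\mathbb E|v_jR_j^i|^2,$$

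and the moments that appear in [7],

$$\begin{aligned}\epsilon_j={}&\mathbb E\|v_jv_j^*-\mathrm{Id}\|_F^2\;\mathbb E|\rho_j|^2+\mathbb E\big(|v_j|^2|p_{0,j+1}|^2\big)\,\mathbb E\rho_{0,j}^2\\&+h^2\,\mathbb E\Big[|v_j|^2\Big(1+|S^N_{t_j}|^2+|p_{0,j}|^2\,\mathbb E\rho_{0,j}^2+\frac1h\sum_{l=1}^q|p_{l,j}|^2\,\mathbb E\rho_{l,j}^2\Big)\Big].\end{aligned}$$

THEOREM 1. *Assume* (H1)–(H3), *orthonormal bases, $32L^2h\le1$ and $C_0\ge K$. For all $I\ge1$, $M\ge1$ and $0\le k<N$,*

$$\mathcal E_k\le9\sum_{j=k}^{N-1}\mathbb E\big(|\rho_j|^2\mathbf 1_{[\mathbf A_k^M]^c}\big)+\frac{4e^{36L^2T}}{hM}\sum_{j=k}^{N-1}s_j^2.\tag{9}$$

*Furthermore, $s_j^2\le C\epsilon_j$ for every $j$.*

Theorem 3 of [7] assumes in addition that $I\ge3$ and $\mathbb E|p_{l,k}|^4<\infty$. It asserts that, for small $h$,

$$\mathcal E_k\le9\sum_{j=k}^{N-1}\mathbb E\big(|\rho_j|^2\mathbf 1_{[\mathbf A_k^M]^c}\big)+Ch^{I-1}\sum_{j=k}^{N-1}\big[1+|S_0|^2+\mathbb E|\rho_j|^2\big]+\frac C{hM}\sum_{j=k}^{N-1}\epsilon_j.$$

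Theorem 1 therefore contains that result, and shows that its middle term can be deleted. Higher moments matter only for the finiteness of the right side.

PROOF OF PROPOSITION 1. Take $u=\Pi_kY^I_{k+1}$. By (4) and Lemma 1,

$$|u|\le\|Y^I_{k+1}\|_2,\qquad|\theta_k^i-u|\le L\sqrt h\,|D\theta_k^{i-1}|+h\|f_k(0)\|_2\qquad(1\le i\le I).$$

Since $\theta_k^0=0$, Lemma 2 applies and gives

$$|\theta^i_{0,k}|^2+\tfrac12|\theta^i_{Z,k}|^2\le e^{33L^2h}\,\mathbb E|Y^I_{k+1}|^2+h\,\mathbb E|f_k(0)|^2.\tag{10}$$

For $i=I$, the first term equals $\mathbb E|Y_k^I|^2$. Hence (8) yields

$$\mathbb E|Y_k^I|^2+\tfrac12\sum_{j=k}^{N-1}|\theta^I_{Z,j}|^2\le e^{33L^2(T-t_k)}\Big(\mathbb E|\Phi^N|^2+h\sum_{j=k}^{N-1}\mathbb E|f_j(0)|^2\Big).$$

The case $k=0$ is the second claim. The same bound at date $k+1$ shows that the right side of (10) is at most $K^2/2$, which is the first claim. □

PROOF OF THEOREM 1. Fix $k$ and write $A=\mathbf A_k^M$, so that $A\subset\mathbf A_j^M$ for $k\le j<N$. For these $j$, put

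$$x_j^i=\mathbf 1_A\,(\theta_j^{i,M}-\theta_j^i),$$

and set $x_N^I=0$. In proving (9), we may assume that $s_k,\dots,s_{N-1}$ are finite.

*Step* 1: *reduction to the coefficients.* By Proposition 1, $|\theta^I_{l,j}\cdot p_{l,j}|\le\rho_{l,j}$, so $\hat\rho_{l,j}$ leaves $\theta^I_{l,j}\cdot p_{l,j}$ unchanged. Consequently, along every path, whether simulated or not,

$$\big|\hat\rho_{l,j}(\theta^{I,M}_{l,j}\cdot p_{l,j})-\theta^I_{l,j}\cdot p_{l,j}\big|\le\begin{cases}|x^I_{l,j}\cdot p_{l,j}|&\text{on }A,\\3\rho_{l,j}&\text{on }A^c.\end{cases}\tag{11}$$

On the original path, independence and orthonormality give $\mathbb E|x^I_{l,j}\cdot p_{l,j}|^2=\|x^I_{l,j}\|_2^2$. Therefore

$$\mathcal E_k\le9\sum_{j=k}^{N-1}\mathbb E\big(|\rho_j|^2\mathbf 1_{A^c}\big)+\|x^I_{0,k}\|_2^2+\sum_{j=k}^{N-1}\|x^I_{Z,j}\|_2^2.\tag{12}$$

*Step* 2: *the error equation.* On $A$, the definition of $R_j^i$ gives

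$$\theta_j^i=\Pi_j^M(\theta_j^i\cdot v_j)=\Pi_j^M\big(Y^I_{j+1}+hf_j(\theta_j^{i-1})-R_j^i\big).$$

Subtracting this from (5), we obtain on $A$, for $1\le i\le I$,

$$x_j^i=\underbrace{\Pi_j^M\big(Y^{I,M}_{j+1}-Y^I_{j+1}\big)}_{u_j}+h\,\Pi_j^M\big(f_j(\theta_j^{i-1,M})-f_j(\theta_j^{i-1})\big)+\underbrace{\Pi_j^MR_j^i}_{w_j^i}.$$

Set $u_j=w_j^i=0$ on $A^c$. Note that $u_j$ does not depend on $i$. Lemma 1(b) gives

$$|x_j^i-u_j|\le L\sqrt h\,|Dx_j^{i-1}|+|w_j^i|.\tag{13}$$

We have $u_{N-1}=0$. For $j<N-1$, we combine Lemma 1(a), (11) and the bound $\|P^M_{0,j+1}\|\le1+h$ on $A$. In both cases,

$$|u_j|^2\le\frac{1+h}{1-h}\,|x^I_{0,j+1}|^2\le e^{3h}|x^I_{0,j+1}|^2.\tag{14}$$

The exact coefficients are deterministic, and $\mathbb E(v_jR_j^i)=0$ by (4). Thus $\mathbb E^M(v_jR_j^i)$ is an average of $M$ independent centered vectors, and

$$\|w_j^i\|_2^2\le(1-h)^{-2}\,\mathbb E\big|\mathbb E^M(v_jR_j^i)\big|^2\le\frac{2s_j^2}M.\tag{15}$$

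*Step* 3: *proof of* (9). By (13)–(15) and induction, backward in $j$ and forward in $i$, all the $u_j$ and $x_j^i$ are square integrable. Since $x_j^0=0$, taking $\mathbf L_2$-norms in (13) gives (6) with $r^2=2s_j^2/M$. Lemma 2 and (14) then yield

$$\|x^I_{0,j}\|_2^2+\tfrac12\|x^I_{Z,j}\|_2^2\le e^{36L^2h}\|x^I_{0,j+1}\|_2^2+\frac{2s_j^2}{hM}.$$

Apply (8), multiply by 2 and insert the result in (12). This proves (9).

*Step* 4: *comparison of $s_j^2$ with $\epsilon_j$.* Let $U=Y^I_{j+1}+hf_j(\theta_j^{i-1})$, so that $\theta_j^i=\mathbb E(v_jU)$ and

$$v_jR_j^i=\big[v_jU-\mathbb E(v_jU)\big]-(v_jv_j^*-\mathrm{Id})\,\theta_j^i.$$

By Proposition 1,

$$\mathbb E|v_jR_j^i|^2\le2\,\mathbb E(|v_j|^2U^2)+2C_0^2\,\mathbb E\|v_jv_j^*-\mathrm{Id}\|_F^2.$$

Also $|Y^I_{j+1}|\le C_0|p_{0,j+1}|$. For $j<N-1$ this is Proposition 1, and for $j=N-1$ it follows from $\|\Phi^N\|_2\le K$. With (H2) and $|\theta_j^{i-1}|\le C_0$, we get

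$$U^2\le2C_0^2|p_{0,j+1}|^2+Ch^2\Big(1+|S^N_{t_j}|^2+C_0^2|p_{0,j}|^2+\frac{C_0^2}h\sum_{l=1}^q|p_{l,j}|^2\Big).$$

Finally, $C_0^2\le C_0^2\,\mathbb E|p_{l,j}|^2\le\mathbb E\rho_{l,j}^2\le\mathbb E|\rho_j|^2$ for each $l$. Hence $s_j^2\le C\epsilon_j$. □

REMARK 1. Reusing the same paths at all dates causes no difficulty. Inequalities (13) and (14) hold for each realization of the simulations. Independence between the simulated paths is needed only in (15), which involves no empirical coefficient.

**5. Approximation results: projection error.** This section is not needed for Theorem 1. Write $\mathbb E_k=\mathbb E(\cdot\,|\,\mathcal F_{t_k})$, and consider the time-discretized equation

$$\bar Y_N=\Phi^N,\qquad h\bar Z_{l,k}=\mathbb E_k(\bar Y_{k+1}\Delta W_{l,k}),\qquad\bar Y_k=\mathbb E_k\bar Y_{k+1}+hF_k,$$

where $F_k=f(t_k,S^N_{t_k},\bar Y_k,\bar Z_k)$. It has a unique square integrable solution because $C_fh<1$. Define the projection errors

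$$e_{0,k}=\min_\alpha\mathbb E|\bar Y_k-\alpha\cdot p_{0,k}|^2,\qquad e_{Z,k}=h\sum_{l=1}^q\min_\alpha\mathbb E|\bar Z_{l,k}-\alpha\cdot p_{l,k}|^2.$$

THEOREM 2. *Under the standing assumptions, for every $I\ge1$,*

$$\max_{0\le k\le N}\mathbb E|Y_k^I-\bar Y_k|^2+h\sum_{k=0}^{N-1}\mathbb E|Z_k^I-\bar Z_k|^2\le C(Lh)^{2I-2}K^2+C\sum_{k=0}^{N-1}(e_{0,k}+e_{Z,k}).$$

For fixed $I$, this is Theorem 2 of [7]. Orthonormality is no restriction here, since the exact scheme depends only on the spans of the bases.

PROOF. The blocks of $\bar\theta_k=\Pi_k(\bar Y_{k+1}+hF_k)$ are the projection coefficients of $\bar Y_k$ and of the $\sqrt h\,\bar Z_{l,k}$. With $x=\theta_k^I-\bar\theta_k$, orthogonality gives

$$\mathbb E|Y_k^I-\bar Y_k|^2=|x_0|^2+e_{0,k},\qquad h\,\mathbb E|Z_k^I-\bar Z_k|^2=|x_Z|^2+e_{Z,k}.$$

Put $u=\Pi_k(Y^I_{k+1}-\bar Y_{k+1})$ and $d_k^i=|D(\theta_k^i-\theta_k^{i-1})|$. Then $x-u=h\,\Pi_k(f_k(\theta_k^{I-1})-F_k)$. Adding and subtracting $f_k(\bar\theta_k)$, and using Lemma 1 and (H2), we find

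$$|x-u|\le L\sqrt h\,|Dx|+L\sqrt h\,\big(d_k^I+(e_{0,k}+e_{Z,k})^{1/2}\big).$$

Lemma 2, applied to the single vector $x$, gives

$$\mathbb E|Y_k^I-\bar Y_k|^2+\frac h2\mathbb E|Z_k^I-\bar Z_k|^2\le e^{33L^2h}\,\mathbb E|Y^I_{k+1}-\bar Y_{k+1}|^2+3L^2\big((d_k^I)^2+e_{0,k}+e_{Z,k}\big).$$

The operator $\Pi_k$ maps $\mathcal F_{t_k}$-measurable variables to vectors with zero $Z$-block. Hence $\theta^i_{Z,k}$ is the same for all $i\ge1$. For $i\ge2$, Lemma 1(b) then gives $d_k^i=\sqrt h\,|\theta_k^i-\theta_k^{i-1}|\le Lh\,d_k^{i-1}$. By Proposition 1,

$$\sum_k(d_k^I)^2\le(Lh)^{2I-2}\sum_k\big(h|\theta^1_{0,k}|^2+|\theta^I_{Z,k}|^2\big)\le(Lh)^{2I-2}(T+1)K^2.$$

The theorem follows from (8). □

**6. Conclusion.** One stability inequality gives the a priori bounds, the simulation error and the projection error of the scheme of [7]. Since Theorem 1 has no Picard remainder, stopping after $I$ iterations costs only the term of order $h^{2I-2}$ in Theorem 2. Two iterations already make this term smaller than the order $h$ of the squared time discretization error [7, 14], whereas the analysis in [7] calls for three. We have not tried to relax the event (3) or to remove the factor $1/h$ in (9); both are as in the original theorem.
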